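\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of Spectral Stability for Quasi-Periodic Schr\"odinger Operators Under Decaying Perturbations}
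\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Li, You and Zhou proved that adding a potential with finite first moment to a small analytic quasi-periodic potential with Diophantine frequency leaves the essential spectrum purely absolutely continuous and puts only finitely many eigenvalues into each gap. We give a simpler proof, which uses neither subordinacy theory nor oscillation theory and needs less from the KAM scheme. We also give a short proof of their localization theorem for exponentially decaying perturbations, and recover their global result for one frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $H=\Delta+V$ act on $\ell^2(\Z)$, where $(\Delta\psi)(n)=\psi(n+1)+\psi(n-1)$ and $V$ is real and bounded, and let $g:\Z\to\R$ tend to zero at $\pm\infty$. By Weyl's theorem, $H$ and $H+g$ have the same essential spectrum. Finer properties survive only if $g$ decays fast enough. For periodic $V$ the classical condition is
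\[
g\in\ell^{1,1},\qquad\text{that is,}\qquad \sum_{n\in\Z}|n|\,|g(n)|<\infty .
\]
It keeps the essential spectrum purely absolutely continuous and allows only finitely many eigenvalues in each gap; see \cite{RB,GeS} for the continuum and \cite{Te} for the lattice. It cannot be replaced by $g(n)=O(n^{-2})$, even for $V=0$ \cite[Appendix]{DLYZ}.

For quasi-periodic $V$ the gaps may be dense, and Floquet theory is not available. Kr\"uger \cite{Kr} studied eigenvalues in gaps in the continuum, and Damanik, Li, You and Zhou \cite{DLYZ} proved the three theorems below. Our purpose is to prove these theorems more simply.

\subsection{Quasi-Periodic Backgrounds}

For $v\in C^\omega(\T^d,\R)$ and $\alpha,\theta\in\T^d$, put
\[
(H_{v,\alpha,\theta}\psi)(n)=(\Delta\psi)(n)+v(\theta+n\alpha)\psi(n),\qquad \tH_{v,\alpha,\theta}=H_{v,\alpha,\theta}+g .
\]
We usually drop the subscripts. The frequency is always Diophantine: $\alpha\in\DC_d(\gamma,\tau)$ means that $\|\langle k,\alpha\rangle\|_{\T}\ge\gamma|k|^{-\tau}$ for $0\ne k\in\Z^d$, and $\DC_d$ is the union of these sets over $\gamma,\tau>0$. The spectrum $\Sigma$ of $H$ does not depend on $\theta$ and equals $\sigma_{\rm ess}(\tH)$. By a \emph{gap} we mean any component of $\R\setminus\Sigma$, bounded or not. The canonical spectral measure $\tmu$ of $\tH$ is the sum of the spectral measures of the basis vectors $e_{-1}$ and $e_0$. Every spectral measure of $\tH$ is absolutely continuous with respect to it.

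\subsubsection{Results for Any Number of Frequencies}

The main theorem concerns small coupling.

\begin{theorem}\label{thm:ac}
Let $\alpha\in\DC_d$ and $v_0\in C^\omega(\T^d,\R)$. There is $\lambda_0=\lambda_0(\alpha,d,v_0)>0$ such that, for $v=\lambda v_0$ with $0<\lambda<\lambda_0$, every $g\in\ell^{1,1}$ and every $\theta\in\T^d$:
\begin{enumerate}
\item the measure $\tmu|_\Sigma$ is absolutely continuous;
\item each gap contains only finitely many eigenvalues of $\tH$.
\end{enumerate}
If $d=1$, then $\lambda_0$ can be taken independent of $\alpha$.
\end{theorem}

The second theorem concerns energies where the Lyapunov exponent $L(\alpha,E)$ of the unperturbed operator is positive. In \cite{DLYZ} it is stated for an interval on which $L$ has a positive lower bound uniform in $\alpha$. We do not need this uniformity.

\begin{theorem}\label{thm:al}
Let $v\in C^\omega(\T^d,\R)$ and $\theta_0\in\T^d$, and let $g$ decay exponentially. For almost every $\alpha$, the operator $\tH_{v,\alpha,\theta_0}$ has pure point spectrum with exponentially decaying eigenfunctions in $\{E:L(\alpha,E)>0\}$.
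\end{theorem}

\subsubsection{The Global Result for One Frequency}

Let $d=1$. An energy in $\Sigma$ is \emph{supercritical} if $L(\alpha,E)>0$. It is \emph{subcritical} if the Lyapunov exponent vanishes and still vanishes after every small imaginary shift of the phase. Avila \cite{A15} showed that typically there are no other energies in $\Sigma$. In that case $\Sigma$ is covered by finitely many disjoint intervals $[a_i,b_i]$, with $\Sigma\cap[a_i,b_i]$ entirely subcritical ($i\in I_1$) or entirely supercritical ($i\in I_2$). Put $U_j=\bigcup_{i\in I_j}[a_i,b_i]$ and $\Sigma^{sub}=\Sigma\cap U_1$.

\begin{theorem}\label{thm:global}
Let $v\in C^\omega(\T,\R)$ be measure-theoretically typical and let $g$ decay exponentially. For every $\theta$ and almost every $\alpha$:
\begin{enumerate}
\item $\tH$ has no singular continuous spectrum;
\item $\tmu|_{\Sigma^{sub}}$ is absolutely continuous;
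\item each gap contains only finitely many eigenvalues of $\tH$ that lie in $U_1$;
\item $\tH$ has pure point spectrum in $U_2$, with exponentially decaying eigenfunctions.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare the proofs with those of \cite{DLYZ} and indicate what is borrowed. Apart from textbook facts, the proof of Theorem~\ref{thm:ac}(1) and (2) quotes only Theorem~\ref{thm:kam}. That theorem is about the unperturbed cocycle and is part of what \cite{DLYZ} quotes.

(a) The proof of absolute continuity in \cite{DLYZ} follows Avila \cite{A08}. It tracks the resonant energies and the degrees of the conjugacies through the KAM scheme. It then invokes subordinacy theory, the Jitomirskaya--Last inequality and a lower bound for the density of states, and it treats gap edges by a separate construction of solutions. We prove instead that
\[
\tmu([E-\eps,E+\eps])\le C_E\,\eps^{1/3}\qquad\text{for every }E\in\Sigma,
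\]
gap edges included, by applying the Cayley--Hamilton identity to approximate eigenfunctions. This use of the identity goes back to Gordon \cite{Go}. Any positive exponent would suffice, so a crude elementary bound for the density of states finishes the proof. The closing Borel--Cantelli argument is patterned on \cite{A08}. The idea of pairing the first moment of $g$ with Eliasson's linear bound for transfer matrices is from \cite{DLYZ}. For $g=0$, sharper H\"older bounds are known \cite{AJ11,Zh,LYZ}.

(b) For the gaps, \cite{DLYZ} combines renormalized oscillation theory with a positive ground state, a reduction of the cocycle that is continuous across the gap, and two asymptotic integration lemmas. We count eigenvalues of finite matrices, using solutions at the gap edge only. The estimate is of Bargmann type \cite{Ba}. Related Birman--Schwinger arguments in gaps appear in \cite{GeS,HS,FS}.

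(c) For localization we follow the scheme of Bourgain and Goldstein \cite{BG,Bo}, as does \cite{DLYZ}. A three-point inequality replaces the Green's function estimates and the paving argument, and Markov's inequality supplies the first good sites. The frequency elimination, for which \cite{DLYZ} refers to \cite{Bo}, is carried out in full on a level set of a polynomial.
\end{remark}

Section~\ref{sec:pre} states the quoted results, and Section~\ref{sec:est} proves two elementary estimates. Theorem~\ref{thm:al} is proved in Section~\ref{sec:al}. Sections~\ref{sec:ac} and~\ref{sec:gap}, which do not depend on Section~\ref{sec:al}, contain the two parts of Theorem~\ref{thm:ac}. Section~\ref{sec:end} deduces the one-frequency statements.

\section{Preliminaries}\label{sec:pre}

\subsection{Cocycles, Lyapunov Exponent, and Density of States}

The facts in this subsection are standard; see \cite{DF,JM}. Put
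\[
S_E(\theta)=\begin{pmatrix}E-v(\theta)&-1\\1&0\end{pmatrix},\qquad A_n=S_E(\theta+n\alpha).
\]
The transfer matrices are $M(n,m)=A_{n-1}\cdots A_m$ for $n\ge m$, and $M(m,n)=M(n,m)^{-1}$. A matrix in $\SL(2,\C)$ has the same norm as its inverse. The Lyapunov exponent is
\[
L(\alpha,E)=\inf_{n\ge1}\frac1n\int_{\T^d}\log\|M(n,0)\|\,d\theta .
\]
The cocycle $S_E$ is uniformly hyperbolic if and only if $E\notin\Sigma$.

The density of states measure $d\cN$ is the $\theta$-average of the spectral measure of $H$ and $e_n$, for any $n$. Its distribution function is $\cN(E)=1-2\rho(S_E)$, where $\rho$ is the fibered rotation number. By gap labeling, the value of $\cN$ at an endpoint of a gap belongs to
\[
\Gamma=\{\langle k,\alpha\rangle+j: k\in\Z^d,\ j\in\Z\}.
\]

Two analytic maps $A,A':\T^d\to\SL(2,\R)$, homotopic to constants, are \emph{conjugate} if $A'(\theta)=B(\theta+\alpha)^{-1}A(\theta)B(\theta)$ for an analytic $B:\R^d/(2\Z)^d\to\SL(2,\R)$. In that case $2\rho(A)-2\rho(A')\in\Gamma$. We call $A$ \emph{reducible} if it is conjugate to a constant.

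\subsection{Cocycles Close to a Constant}

Let $\alpha\in\DC_d(\gamma,\tau)$. Increasing $\tau$, we assume $\tau\ge3(d+1)^2$. Write $\|\cdot\|_r$ for the supremum norm on $|\Im\theta|<r$, and $\|\cdot\|_0$ for that on $\R^d$.

\begin{theorem}\label{thm:kam}
For $r,K>0$ there is $\eps_*=\eps_*(\gamma,\tau,d,r,K)>0$ with the following property. Let $A:\T^d\to\SL(2,\R)$ be analytic, with $\|A-A_*\|_r<\eps_*$ for a constant $A_*\in\SL(2,\R)$ of norm at most $K$.
\begin{enumerate}
\item[(a)] If $2\rho(A)\in\Gamma$, or if $\|2\rho(A)-\langle k,\alpha\rangle\|_\T\ge\kappa|k|^{-\tau}$ for some $\kappa>0$ and all $k\ne0$, then $A$ is reducible.
\item[(b)] There are $C>0$ and $\delta_0\in(0,1)$ such that, for each $\delta=\delta_0^{2^j}$ with $j\ge0$, some continuous $B:\R^d\to\SL(2,\C)$ and some constant $T=\left(\begin{smallmatrix}\zeta&c\\0&1/\zeta\end{smallmatrix}\right)$ satisfy
\[
\|B(\cdot+\alpha)^{-1}AB-T\|_0\le\delta^2,\qquad \|B\|_0^2\le C\delta^{-1/96},\qquad |c|\,\|B\|_0^2\le C .
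\]
\end{enumerate}
\end{theorem}

Part (a) is Eliasson's theorem \cite{El}; see \cite{HA} for the discrete case. Part (b) is contained in \cite[Proposition~3.1]{LDZ}, which is written for the unitarily conjugate group $\mathrm{SU}(1,1)$; see also \cite{WXYZZ}.

We call $E\in\Sigma$ a \emph{KAM energy} if $S_E$ is conjugate to some $A$ as in Theorem~\ref{thm:kam}. Then (b) holds for $S_E$ itself, with a larger $C$. If $v=\lambda v_0$ and $\lambda$ is small, then $\Sigma\subset[-3,3]$ and $S_E$ is within $\lambda\|v_0\|_r$ of a constant of norm at most $4$. Hence
\begin{equation}\label{eq:small}
\text{for $0<\lambda<\lambda_0(\alpha,d,v_0)$, every $E\in\Sigma$ is a KAM energy.}
\end{equation}

\begin{corollary}\label{cor:red}
Let $E$ be a KAM energy.
\begin{enumerate}
\item[(a)] If $\cN(E)\notin\Gamma$ and $\liminf_{|k|\to\infty}|k|^\tau\|\cN(E)-\langle k,\alpha\rangle\|_\T>0$, then the matrices $M(n,m)$ are uniformly bounded.
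\item[(b)] If $E$ is an endpoint of a gap, then $Hu=Eu$ has a nonzero bounded solution, and all its solutions are $O(|n|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis on $\cN(E)$ in (a) is preserved by a change of sign and by translation by $\Gamma$. In (b) we have $\cN(E)\in\Gamma$. So in both cases Theorem~\ref{thm:kam}(a) shows that $S_E$ is conjugate to a constant $A'$, and $|\tr A'|\le2$ because $E\in\Sigma$. The powers of $A'$ grow at most linearly, and they are bounded on an eigenvector. This gives (b). If $|\tr A'|=2$, then $\cN(E)\in\Gamma$. Thus in (a) the matrix $A'$ is elliptic and its powers are bounded.
\end{proof}

\subsection{Large Deviations and Semi-Algebraic Sets}

These results are used only for Theorem~\ref{thm:al}.

\begin{theorem}\label{thm:ldt}
Fix $\alpha\in\DC_d$, $E\in\R$ and $\eps>0$. There is $\sigma>0$ such that, for all large $n$:
\begin{enumerate}
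\item[(a)] {\rm\cite{Fu}} $\|M(n,0)\|\le e^{(L(\alpha,E)+\eps)n}$ for every $\theta$;
\item[(b)] {\rm\cite{BG,Bo}} $\|M(n,0)\|\ge e^{(L(\alpha,E)-\eps)n}$ for $\theta$ outside a set of measure at most $e^{-n^\sigma}$.
\end{enumerate}
\end{theorem}

A closed \emph{semi-algebraic set} is built by finite unions and intersections from non-strict polynomial inequalities. If $s$ polynomials of degree at most $t$ are used, the set has \emph{degree} at most $st$.

\begin{lemma}[{\cite[Proposition~9.2, Corollary~9.6, Lemma~9.9]{Bo}}]\label{lem:sa}
Let $S\subset\R^n$ be a compact semi-algebraic set of degree at most $D\ge2$. The following hold with $C=C(n)$.
\begin{enumerate}
\item[(a)] Coordinate projections of $S$ are semi-algebraic of degree at most $D^C$.
\item[(b)] If $S\subset[0,1]^n$ and $\mes S<\delta^n$ with $\delta$ small, then $D^C\delta^{1-n}$ balls of radius $\delta$ cover $S$.
\item[(c)] Let $n=2d$, $S\subset[0,1]^{2d}$ and $\mes S<\eta$, where $\log D\ll\log(1/\eta)$, and let $\eps>\eta^{1/(2d)}$. Then $S=S_1\cup S_2$, where the projection of $S_1$ to the first $d$ coordinates has measure at most $D^C\eps$, and
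\[
\mes_d(S_2\cap\mathcal L)\le D^C\eps^{-1}\eta^{1/(2d)}
\]
for every $d$-dimensional plane $\mathcal L$ onto which each of the first $d$ coordinate vectors projects with length less than $\eps/100$.
\end{enumerate}
\end{lemma}

\section{Estimates for Solutions and Approximate Solutions}\label{sec:est}

To a sequence $\psi$ we attach the vectors $x_n=(\psi(n),\psi(n-1))^{\mathsf T}$. They satisfy
\begin{equation}\label{eq:rec}
x_{n+1}=A_nx_n+f_n,\qquad f_n=\big(((H-E)\psi)(n),\,0\big)^{\mathsf T}.
\end{equation}

\subsection{Backward Propagation}

Call $\psi\in\ell^2(\Z)$ an \emph{$\eps$-quasimode} at $E$ if $\|\psi\|=1$ and $\|(\tH-E)\psi\|\le\eps$. For such $\psi$,
\begin{equation}\label{eq:quasi}
\sum_n|x_n|^2=2,\qquad |f_n|\le|g(n)|\,|x_n|+r_n\quad\text{with}\quad\|r\|_{\ell^2}\le\eps .
\end{equation}

\begin{lemma}\label{lem:back}
Let $g\in\ell^{1,1}$ and $s\in\{0,1\}$, and suppose that $\|M(n,m)\|\le C_0m^s$ for $1\le n\le m$. There is $C$ such that, for all $\eps>0$ and all integers $R\ge1$, every $\eps$-quasimode at $E$ satisfies
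\[
|x_0|\le CR^s\big(|x_R|+\eps R^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Choose $n_0\ge1$ with $C_0\sum_{i\ge n_0}(i+1)|g(i)|\le\frac12$. Let $X$ be the maximum of $|x_n|$ over $\min(n_0,R)\le n\le R$. By \eqref{eq:rec},
\[
x_n=M(n,R)x_R-\sum_{i=n}^{R-1}M(n,i+1)f_i .
\]
With \eqref{eq:quasi} this gives $X\le C_0R^s(|x_R|+\eps R^{1/2})+\frac12X$. At most $n_0$ further steps lead to the origin, so $|x_0|\le C(X+\eps)$.
\end{proof}

\subsection{A Three-Point Inequality}

Fix $\alpha,\theta,E$ and a number $\ell>0$ with
\begin{equation}\label{eq:ell}
\ell<L(\alpha,E)<\tfrac54\ell .
\end{equation}
Call a site $n$ \emph{$N$-regular} if $\|M(n+N,n-N)\|\ge\frac12e^{2\ell N}$.

\begin{lemma}\label{lem:three}
Let $g$ decay exponentially and let $N$ be large. If $n$ is $N$-regular and $|n|\ge N^2$, then every solution of $\tH\psi=E\psi$ satisfies
\[
|x_n|\le e^{-\ell N/2}\max\big(|x_{n-N}|,|x_{n+N}|\big).
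\]
\end{lemma}

\begin{proof}
Put $X=M(n,n-N)$ and $Y=M(n+N,n)$, and choose unit vectors $a,b$ with $\det(YXa,b)=\|YX\|$. Cramer's rule in the basis $Xa$, $Y^{-1}b$ reads
\[
\|YX\|\,x_n=\det(Yx_n,b)\,Xa+\det(a,X^{-1}x_n)\,Y^{-1}b .
\]
By Theorem~\ref{thm:ldt}(a), $\|X\|,\|Y\|\le e^{5\ell N/4}$. By telescoping, adding $g$ to the potential changes $X^{-1}$ and $Y$ by at most $C^N\max_{|i-n|\le N}|g(i)|\le1$. Thus $|Yx_n|\le|x_{n+N}|+|x_n|$ and $|X^{-1}x_n|\le|x_{n-N}|+|x_n|$. Therefore
\[
\tfrac12e^{2\ell N}|x_n|\le e^{5\ell N/4}\big(|x_{n-N}|+|x_{n+N}|+2|x_n|\big),
\]
which gives the claim for large $N$.
\end{proof}

\section{Anderson Localization}\label{sec:al}

Fix $v,\theta_0,g$ as in Theorem~\ref{thm:al}. Regard $\alpha$ and $\theta_0$ as points of $[0,1)^d$, and let $\theta_n\in[0,1)^d$ be $\theta_0+n\alpha$ reduced modulo $\Z^d$. Regular sites refer to the phase $\theta_0$, and distances are taken in the maximum norm. Let $I$ be a compact interval that contains the $1$-neighborhood of $\sigma(\tH)$ for all $\alpha$. Discarding a null set, we assume that $\alpha\in\DC_d(\gamma,d+1)$ for some $\gamma>0$.

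\subsection{Regular Sites}

For large $N$ there is a real polynomial $v_N$ of degree at most $N^4$ with $|v-v_N|\le e^{-N^2}$ on $[-2N,2N]^d$. To get it, cut the Fourier series of $v$ at order $CN^2$ and replace each exponential by its Taylor polynomial.

Let $F_N(\alpha,\theta,E)$ be the squared Hilbert--Schmidt norm of $M(N,-N)$ at phase $\theta$, and let $P_N$ be the same quantity formed with $v_N$. Then $P_N\ge0$ is a polynomial of degree at most $4N^5$. For large $N$, telescoping gives
\begin{equation}\label{eq:PF}
|P_N-F_N|\le1,\qquad |\partial_EF_N|\le C^N\qquad\text{on }[0,1]^{2d}\times I .
\end{equation}
Note that $n$ is $N$-regular whenever $F_N(\alpha,\theta_n,E)\ge\frac12e^{4\ell N}$. Put $p=22d+12$.

\begin{lemma}\label{lem:first}
Let $E\in I$ satisfy \eqref{eq:ell}. For large $N$, each of the intervals $\pm[N^p,2N^p]$ contains an $N$-regular site.
\end{lemma}

\begin{proof}
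By the definition of $L=L(\alpha,E)$, we have $\max_\theta F_N\ge e^{4LN}$. Markov's inequality for polynomials gives $|\partial P_N/\partial\theta^{(j)}|\le32N^{10}\max_\theta P_N$ on $[0,1]^d$, for each coordinate $\theta^{(j)}$. Hence $P_N\ge\frac12\max_\theta P_N$ on a cube of side $h=N^{-11}$, and there $F_N\ge e^{4\ell N}$.

Take a smooth bump $\varphi$ of integral $1$, scaled to fit in this cube. The sum of $\varphi(\theta_n)$ over any $K$ consecutive integers differs from $K$ by at most
\[
C\sum_{k\ne0}|k|^{d+1}|\widehat\varphi(k)|\le Ch^{-2d-1}=CN^{p-1}.
\]
So any $N^p$ consecutive points of the orbit meet the cube.
\end{proof}

\subsection{Elimination of Frequencies}

Put $R=2N^{2p}$. For integers $-R\le a\le0\le b\le R$, restrict $\tH_{v,\alpha,\theta_0}$ to $[a,b]$ and replace $v$ by $v_R$. Let $Q_N(\alpha,E)$ be the product of the characteristic polynomials of all these matrices. It is a polynomial in $(\alpha,E)$ of degree at most $N^C$, monic in $E$. The perturbation $g$ enters only through its coefficients.

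Given $\ell>0$, let $Z_N$ be the set of $(\alpha,\theta)\in[0,1]^{2d}$ for which there are $E'\in I$ and $\theta'\in[0,1]^d$ with
\[
Q_N(\alpha,E')=0,\qquad P_N(\alpha,\theta,E')=e^{4\ell N},\qquad P_N(\alpha,\theta',E')\ge2e^{4\ell N}.
\]
For fixed $\alpha$, these $\theta$ lie in finitely many level sets of nonconstant polynomials. Hence $\mes Z_N=0$. Put $\delta_N=e^{-(\log N)^2}$.

\begin{lemma}\label{lem:elim}
Given $\ell>0$, there is an integer $q\ge2$ such that, for almost every $\alpha$ and all $N\ge N_0(\alpha,\ell)$,
\[
\operatorname{dist}\big((\alpha,\theta_n),Z_N\big)>\delta_N\qquad\text{whenever }N^q\le|n|\le5N^q .
\]
\end{lemma}

\begin{proof}
Let $S$ be the closed $\delta_N$-neighborhood of $Z_N$ in $[0,1]^{2d}$. By Lemma~\ref{lem:sa}(a), both $Z_N$ and $S$ have degree at most $N^C$. By Lemma~\ref{lem:sa}(b), $\mes S\le N^C\delta_N<\delta_N^{1/2}$. Apply Lemma~\ref{lem:sa}(c) with $\eta=\delta_N^{1/2}$ and $\eps=100N^{-q}$.

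The points $(\alpha,\theta_n)$ in question lie on $O(N^{q(d+1)})$ planes $\{(\alpha,\theta_0+n\alpha-m):\alpha\in\R^d\}$ with $m\in\Z^d$. The first $d$ coordinate vectors project onto such a plane with length $(1+n^2)^{-1/2}<\eps/100$. So the frequencies that fail at scale $N$ have measure at most
\[
N^{C-q}+N^{C+q(d+2)}\delta_N^{1/(4d)},
\]
where $C$ does not depend on $q$. Take $q\ge C+2$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:al}}

Fix $\alpha$ for which Lemma~\ref{lem:elim} holds for every rational $\ell>0$. By Shnol's theorem, for $\tmu$-almost every $E$ there is a solution of $\tH\psi=E\psi$ with $|x_0|=1$ and $|x_n|\le C(1+|n|)$. It suffices to show that any such solution decays exponentially when $E\in\sigma(\tH)$ and $L(\alpha,E)>0$. Choose a rational $\ell$ satisfying \eqref{eq:ell}, and let $N$ be large.

\smallskip\noindent\textbf{Step 1: $E$ is close to a root of $Q_N$.}
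Lemmas~\ref{lem:first} and~\ref{lem:three}, at scale $N^2$, give sites $n_\pm\in\pm[N^{2p},2N^{2p}]$ with $|x_{n_\pm}|\le CN^{2p}e^{-\ell N^2/2}$. The restriction of $\psi$ to $[n_-,n_+-1]$ has norm at least $1$. It solves the restricted eigenvalue equation up to the two boundary terms $\psi(n_--1)$ and $\psi(n_+)$. Hence $Q_N(\alpha,\cdot)$ has a root $E'\in I$ with $|E-E'|\le e^{-\ell N^2/3}$. By \eqref{eq:PF},
\begin{equation}\label{eq:close}
|P_N(\alpha,\theta,E')-F_N(\alpha,\theta,E)|\le2\qquad\text{for all }\theta\in[0,1]^d .
\end{equation}

\smallskip\noindent\textbf{Step 2: every $n$ with $N^q\le|n|\le5N^q$ is $N$-regular.}
By Theorem~\ref{thm:ldt}(b), the set of $\theta$ with $F_N(\alpha,\theta,E)<3e^{4\ell N}$ has measure less than $\delta_N^d$. By \eqref{eq:close}, some $\theta'\in[0,1]^d$ within $\delta_N$ of $\theta_n$ therefore has $P_N(\alpha,\theta',E')\ge2e^{4\ell N}$. If we had $P_N(\alpha,\theta_n,E')\le e^{4\ell N}$, the segment from $\theta_n$ to $\theta'$ would contain a point $\theta$ with $(\alpha,\theta)\in Z_N$, contrary to Lemma~\ref{lem:elim}. Thus $F_N(\alpha,\theta_n,E)\ge e^{4\ell N}-2$, and $n$ is $N$-regular.

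\smallskip\noindent\textbf{Step 3: decay.}
If $2N^q\le|n|\le4N^q$, Step 2 allows us to iterate Lemma~\ref{lem:three} $N^{q-1}$ times. This gives
\[
|x_n|\le CN^qe^{-\ell N^q/2}\le C|n|e^{-\ell|n|/8}.
\]
As $N$ varies, these ranges cover all large $|n|$. \qed

\section{Absolutely Continuous Spectrum}\label{sec:ac}

In this section $g\in\ell^{1,1}$ and $\theta$ is arbitrary. By \eqref{eq:small}, part (1) of Theorem~\ref{thm:ac} is a special case of the following.

\begin{theorem}\label{thm:ac2}
The measure $\tmu$ is absolutely continuous on every Borel set $\Sigma_0$ of KAM energies.
\end{theorem}

\subsection{Approximation of the Cocycle}

Here and in Subsection~\ref{sub:holder}, constants may depend on $E$ but not on $\eps$.

\begin{lemma}\label{lem:app}
Let $E$ be a KAM energy. For every small $\eps>0$ there are matrices $B_n,T\in\SL(2,\C)$, where $T$ has eigenvalues of modulus one, such that for all $n,m,k\in\Z$
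\begin{equation}\label{eq:app}
\|A_n-B_{n+1}TB_n^{-1}\|\le C\eps,\qquad \|B_nT^kB_m^{-1}\|\le C\big(\eps^{-1/24}+|k|\big).
\end{equation}
Moreover, $\|M(n,m)\|\le C(1+|n-m|)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:kam}(b) with $\eps^4<\delta\le\eps^2$, and put $B_n=B(\theta+n\alpha)$. We first show that $t=\max(|\zeta|,|\zeta|^{-1})$ is close to $1$. Since $E\in\sigma(H)$, there are unit vectors $\psi$ with $\|(H-E)\psi\|$ arbitrarily small. By \eqref{eq:rec}, setting $y_n=B_n^{-1}x_n$ gives a nonzero $y\in\ell^2(\Z,\C^2)$ with $\|y_{\cdot+1}-Ty\|\le2\delta^2\|y\|$. By Plancherel's theorem, $z-T$ has a singular value at most $2\delta^2$ for some $z$ with $|z|=1$. As $|c|\le C$, we get
\[
(t-1)(1-t^{-1})\le|\det(z-T)|\le C\delta^2t ,
\]
so $t\le1+C\delta$.

Now replace $\zeta$ by $\zeta/|\zeta|$, which changes $T$ by at most $C\delta$. The first norm in \eqref{eq:app} is then at most $C\delta\|B\|_0^2\le C\eps$. The second is at most $\|B\|_0^2(1+|kc|)\le C(\delta^{-1/96}+|k|)$. This proves \eqref{eq:app}.

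For the last claim, let $R$ be large and put $X=\sup_{0\le n-m\le R}\|M(n,m)\|$. Compare $M(n,m)$ with $B_nT^{n-m}B_m^{-1}$ by telescoping, using \eqref{eq:app} with $\eps=R^{-3}$. This gives $X\le CR+CR^2\eps X$, and hence $X\le 2CR$.
\end{proof}

\subsection{A H\"older Bound for the Spectral Measure}\label{sub:holder}

\begin{proposition}\label{prop:holder}
If $E$ is a KAM energy, then $\tmu([E-\eps,E+\eps])\le C_E\,\eps^{1/3}$ for all $\eps>0$. If the matrices $M(n,m)$ are uniformly bounded, the same holds with $\eps$ in place of $\eps^{1/3}$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. Let $\Pi$ be the spectral projection of $\tH$ for $[E-\eps,E+\eps]$. If $\Pi e_j\ne0$, then $\psi=\Pi e_j/\|\Pi e_j\|$ is an $\eps$-quasimode with $\psi(j)=\|\Pi e_j\|$. Taking $j=-1,0$, we obtain
\[
\tmu([E-\eps,E+\eps])\le2\sup|x_0|^2,
\]
where the supremum is over all $\eps$-quasimodes. Fix one of them.

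Suppose that the transfer matrices are bounded. By \eqref{eq:quasi}, some $1\le R\le\lceil1/\eps\rceil$ has $|x_R|^2\le2\eps$. Lemma~\ref{lem:back} with $s=0$ gives $|x_0|^2\le C\eps$.

In general, take $B_n$ and $T$ from Lemma~\ref{lem:app}, and put
\[
R=\lceil\eps^{-1/24}\rceil,\qquad K=\lceil\eps^{-1/2}\rceil,\qquad Y=\sup_{n\ge R}|x_n| .
\]
By \eqref{eq:rec}, \eqref{eq:quasi} and \eqref{eq:app}, the vectors $y_n=B_n^{-1}x_n$ satisfy
\[
y_{n+1}=Ty_n+B_{n+1}^{-1}f'_n,\qquad |f'_n|\le|g(n)|\,|x_n|+r'_n,\qquad\|r'\|_{\ell^2}\le C\eps .
\]
Fix $n\ge R$. By \eqref{eq:quasi}, some $1\le m\le K$ has $|x_{n+m}|+|x_{n+2m}|\le3K^{-1/2}$. Put $h_i=B_{n+i}^{-1}f'_{n+i-1}$, so that $y_{n+j}=T^jy_n+\sum_{i=1}^jT^{j-i}h_i$. The number $t=\tr T^m$ satisfies $|t|\le2$ and $T^{2m}-tT^m+1=0$. Therefore
\[
y_n=t\,y_{n+m}-y_{n+2m}-\sum_{i=1}^{m}T^{-i}h_i+\sum_{i=m+1}^{2m}T^{2m-i}h_i .
\]
The power of $T$ in front of $h_i$ is at most $i$ in absolute value. Multiplying by $B_n$ and using \eqref{eq:app}, we find
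\begin{align*}
|x_n|&\le CRK^{-1/2}+C\sum_{i=1}^{2m}(R+i)\,|f'_{n+i-1}|\\
&\le CRK^{-1/2}+CK^{3/2}\eps+CY\sum_{j\ge R}(j+1)|g(j)| .
\end{align*}
Here we used $R+i\le3K$ for the terms with $r'$, and $R+i\le n+i$ for those with $g$. For small $\eps$ the last term is at most $Y/2$. Taking the supremum over $n\ge R$ gives $Y\le CR\eps^{1/4}$. Finally, Lemma~\ref{lem:back} with $s=1$ gives
\[
|x_0|\le CR^2\eps^{1/4}\le C\eps^{1/6}.\qedhere
\]
\end{proof}

\subsection{A Lower Bound for the Density of States}

The next lemma uses only that $v$ is Lipschitz. The averaging over cutoffs is as in \cite{AMS}.

\begin{lemma}\label{lem:ids}
There is $c>0$ such that $\cN(E+\eps)-\cN(E-\eps)\ge c\,\eps^{d+1}$ for all $E\in\Sigma$ and $0<\eps\le1$.
\end{lemma}

\begin{proof}
Write $H_\theta=H_{v,\alpha,\theta}$. For an integer $K\ge1$, take a unit vector $\phi$ with $\|(H_0-E)\phi\|\le1/K$, and put $\chi_j(n)=\max(K-|n-j|,0)$. Then
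\[
\sum_j\|\chi_j\phi\|^2=\|\chi_0\|^2\ge\tfrac23K^3,\qquad \sum_j\|[\Delta,\chi_j]\phi\|^2\le8K .
\]
Hence $\sum_j\|(H_0-E)\chi_j\phi\|^2\le2K^{-2}\|\chi_0\|^2+16K\le26K^{-2}\sum_j\|\chi_j\phi\|^2$. Normalizing a suitable $\chi_j\phi$, we get a unit vector $\xi$, supported in an interval $\Lambda$ of at most $2K$ sites, with $\|(H_0-E)\xi\|\le6/K$. For $\theta\in[0,1/K]^d$ it follows that $\|(H_\theta-E)\xi\|\le C_1/K$, where $C_1=C_1(v)$.

Take $K=\lceil2C_1/\eps\rceil$, and let $\Pi_\theta$ be the spectral projection of $H_\theta$ for $(E-\eps,E+\eps)$. For the above $\theta$ we have $\|(1-\Pi_\theta)\xi\|\le\frac12$, and so
\[
\sum_{n\in\Lambda}\langle e_n,\Pi_\theta e_n\rangle\ge\langle\xi,\Pi_\theta\xi\rangle\ge\tfrac34 .
\]
Integration in $\theta$ gives $2K\big(\cN(E+\eps)-\cN(E-\eps)\big)\ge\frac34K^{-d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac2}}

By Proposition~\ref{prop:holder}, $\Sigma_0$ is a countable union of Borel sets on each of which the bound $\tmu([E-\eps,E+\eps])\le C\eps^{1/3}$ holds with one constant. So we may assume that it holds with one constant on $\Sigma_0$. For $0\ne k\in\Z^d$ put $\eps_k=|k|^{-3(d+1)}$ and
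\[
W_k=\big\{E\in\Sigma_0:\|\cN(E)-\langle k,\alpha\rangle\|_\T\le\eps_k^{d+1}\big\}.
\]
Let $E_1<E_2<\cdots$ be a maximal $\eps_k$-separated subset of $W_k$. Lemma~\ref{lem:ids} gives $\cN(E_{i+1})-\cN(E_{i-1})\ge c\,\eps_k^{d+1}$. All the values $\cN(E_i)$ lie in at most three intervals of length $2\eps_k^{d+1}$. Thus the number of points $E_i$ is bounded independently of $k$, and
\[
\tmu(W_k)\le C\eps_k^{1/3}=C|k|^{-d-1}.
\]
This is summable, so $\tmu$-almost every $E\in\Sigma_0$ lies in only finitely many $W_k$.

By Lemma~\ref{lem:ids}, $\cN$ takes each value at most twice on $\Sigma$. So $\{E\in\Sigma_0:\cN(E)\in\Gamma\}$ is countable, and it is $\tmu$-null because $\tmu$ has no atoms in $\Sigma_0$.

Since $\eps_k^{d+1}\ge|k|^{-\tau}$, Corollary~\ref{cor:red}(a) now shows that the transfer matrices are bounded at $\tmu$-almost every $E\in\Sigma_0$. At these energies $\tmu([E-\eps,E+\eps])/\eps$ stays bounded, by Proposition~\ref{prop:holder}. The singular part of $\tmu$ is carried by the set where this ratio tends to infinity as $\eps\to0$. Hence the singular part vanishes on $\Sigma_0$. \qed

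\section{Eigenvalues in Gaps}\label{sec:gap}

\subsection{Counting Near a Gap Edge}

If two bounded self-adjoint operators differ by rank $r$, the dimensions of their spectral subspaces for an open interval differ by at most $r$. Indeed, for an operator $X$ and the interval $(E-h,E+h)$, this dimension is the supremum of the dimensions of subspaces on which $\|(X-E)\psi\|<h\|\psi\|$ for $\psi\neq0$. One intersects such a subspace with the kernel of the difference.

\begin{proposition}\label{prop:gap}
Let $H=\Delta+V$ with $V$ real and bounded, let $g\in\ell^{1,1}$, and suppose that $(a,a+3\delta)\cap\sigma(H)=\emptyset$. Assume that $Hu=au$ has a nonzero bounded solution and that all its solutions are $O(|n|)$. Then $H+g$ has only finitely many eigenvalues in $(a,a+\delta)$.
\end{proposition}

\begin{proof}
Choose real solutions $u$ and $w$, with $u$ bounded and $w(n)u(n+1)-w(n+1)u(n)=1$. The kernel
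\[
G(n,m)=w(\min(n,m))\,u(\max(n,m))
\]
satisfies $|G(n,m)|\le C_0m$ for $n,m\ge1$. A nonzero solution cannot vanish at two consecutive sites. So we can fix $p\ge1$ with
\[
w(p)\ne0,\qquad C_0\sum_{m\ge p}m|g(m)|<1,\qquad\sup_{m\ge p}|g(m)|\le\delta,
\]
and there are arbitrarily large $q>p$ with $u(q)\ne0$.

Let $H_\Lambda$ be the restriction of $H$ to $\Lambda=[p,q]$. Form $J$ by adding $w(p-1)/w(p)$ to the first diagonal entry of $H_\Lambda$ and $u(q+1)/u(q)$ to the last. Then $w$ satisfies the left boundary condition of $J$ and $u$ satisfies the right one, so $(J-a)^{-1}=G$ on $\Lambda$. By the choice of $p$, the operator $Gg$ has norm less than $1$ on $\ell^\infty(\Lambda)$. Hence $J+tg-a$ is invertible for $0\le t\le1$, and no eigenvalue of $J+tg$ crosses $a$.

Write $\nu(X,E)$ for the number of eigenvalues of a symmetric matrix $X$ in $(-\infty,E]$. We have shown that $\nu(J+g,a)=\nu(J,a)$. Since $J-H_\Lambda$ has rank at most two,
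\[
\nu(H_\Lambda+g,a)\ge\nu(H_\Lambda,a)-4 .
\]
Next, $H$ differs from $H_\Lambda\oplus H_{\Z\setminus\Lambda}$ by rank four, so $H_\Lambda$ has at most four eigenvalues in $(a,a+3\delta)$. As $|g|\le\delta$ on $\Lambda$,
\[
\nu(H_\Lambda+g,a+\delta)\le\nu(H_\Lambda,a+2\delta)\le\nu(H_\Lambda,a)+4 .
\]
Thus $H_\Lambda+g$ has at most eight eigenvalues in $(a,a+\delta)$.

Let $f$ be continuous, positive on $(a,a+\delta)$ and zero elsewhere. As $q\to\infty$, the operators $f(H_\Lambda+g)\oplus0$ converge strongly to $f(H_{[p,\infty)}+g)$, which therefore has rank at most eight. The same argument applies to a left half-line. Finally, $H+g$ is a finite rank perturbation of the direct sum of these two half-line operators and a finite matrix.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac} (2)}

\begin{corollary}\label{cor:gap}
Let $g\in\ell^{1,1}$. The eigenvalues of $\tH$ in a gap do not accumulate at an endpoint that is a KAM energy.
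\end{corollary}

\begin{proof}
For a left endpoint, combine Corollary~\ref{cor:red}(b) with Proposition~\ref{prop:gap}. The map $\psi(n)\mapsto(-1)^n\psi(n)$ conjugates $\Delta+V$ to $-(\Delta-V)$, which reduces a right endpoint to a left one.
\end{proof}

The eigenvalues of $\tH$ in a gap form a bounded set. They can accumulate only in $\sigma_{\rm ess}(\tH)=\Sigma$, hence only at an endpoint of the gap. By \eqref{eq:small} and Corollary~\ref{cor:gap}, there are finitely many of them. \qed

\section{Completion of the Proofs in the One-Frequency Case}\label{sec:end}

Let $d=1$. A cocycle is \emph{almost reducible} if, for some $r>0$, a sequence of its conjugates converges to a constant in $\|\cdot\|_r$. For Diophantine $\alpha$, every $E\in\Sigma$ with almost reducible $S_E$ is thus a KAM energy.

Avila and Jitomirskaya \cite{AJ10} proved that there is $\lambda_0(v_0)>0$ such that, for $v=\lambda v_0$ with $0<\lambda<\lambda_0(v_0)$, the cocycle $S_E$ is almost reducible for all $\alpha\in\DC_1$ and $E\in\Sigma$. So \eqref{eq:small} holds with this $\lambda_0$. This proves the last assertion of Theorem~\ref{thm:ac}.

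\begin{proof}[Proof of Theorem~\ref{thm:global}]
As in \cite{DLYZ}, we use two theorems of Avila about the unperturbed operator.

First, by \cite{A15}, for every irrational $\alpha$ and every $v$, the potential $v+w$ has only subcritical and supercritical energies for almost every $w$. Here $w$ is drawn from a compactly supported probability measure on $C^\omega(\T,\R)$ that does not depend on $\alpha$ or $v$; this is the meaning of ``typical''. By Fubini's theorem, for typical $v$ the sets $U_1$ and $U_2$ are defined for almost every $\alpha$.

Second, subcritical cocycles are almost reducible \cite{A23}; see also \cite{Ge}. So for Diophantine $\alpha$ the compact set $\Sigma^{sub}$ consists of KAM energies.

Part (2) now follows from Theorem~\ref{thm:ac2}. If a gap contained infinitely many eigenvalues in $U_1$, they would accumulate at an endpoint lying in $\Sigma^{sub}$. Corollary~\ref{cor:gap} excludes this, which proves (3). The Lyapunov exponent is positive on $U_2$, by supercriticality on $\Sigma$ and by uniform hyperbolicity off $\Sigma$. So Theorem~\ref{thm:al} gives (4). Since $\Sigma\subset\Sigma^{sub}\cup U_2$ and the spectrum of $\tH$ outside $\Sigma$ is discrete, (1) follows from (2) and (4).
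\end{proof}

\end{document}
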